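\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Resolving Nondeterminism Against a One-Time Pad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A nondeterministic automaton is $\lambda$-resolvable if its choices can be made at random, without looking ahead, so that each word of its language is accepted with probability at least $\lambda$. Paul, Purser, Schewe, Tang, Totzke and Yen proved that this property is undecidable for NFA.

We give a short proof in which the next input letter shifts each choice of the resolver, so that no bias can help it. The proof is self-contained apart from Post's correspondence problem. It works for every fixed rational $\lambda\in(0,1)$ and also for resolvers with memory. The same construction shows that positive resolvability is undecidable, which those authors left open.
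\end{abstract}

\section{Introduction}

Nondeterminism keeps specification automata small, but a verification procedure that reads its input step by step must commit to a transition before it knows the rest of the word. History-deterministic automata~\cite{HP06} are those for which this can always be done without loss. Paul et al.~\cite{PPS25} proposed a quantitative relaxation, in which transitions are picked at random and a bounded chance of failure is tolerated.

A \emph{memoryless resolver} for a nondeterministic finite automaton (NFA) fixes a distribution over the available transitions for each state and letter. The NFA is \emph{$\lambda$-resolvable} if some such resolver accepts each word of the language with probability at least $\lambda$, and \emph{positively resolvable} if this holds for some $\lambda>0$.

The main negative result of~\cite{PPS25} is that $\lambda$-resolvability is undecidable. Threshold questions about a \emph{given} probabilistic automaton have long been known to be undecidable. The obstacle is that a resolver picks its own probabilities and need not reproduce the given ones. We remove this obstacle with the gadget in Figure~\ref{fig:gadget}. To simulate a coin toss, the resolver chooses a bit, the input then supplies another bit, and the outcome is their sum modulo $2$. The toss is fair as soon as either bit is uniformly random.

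\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  st/.style={draw,circle,minimum size=20pt,inner sep=1pt},
  md/.style={draw,rounded corners,minimum height=20pt}]
\node[st] (q) at (0,0) {$q$};
\node[st] (r) at (2.2,0.9) {$r$};
\node[st] (s) at (2.2,-0.9) {$s$};
\draw[->] (q) -- node[above,sloped] {$\sigma:\frac12$} (r);
\draw[->] (q) -- node[below,sloped] {$\sigma:\frac12$} (s);

\node[st] (qq) at (5,0) {$q$};
\node[md] (m0) at (7.2,0.9) {$q,\sigma,0$};
\node[md] (m1) at (7.2,-0.9) {$q,\sigma,1$};
\node[st] (rr) at (10.2,0.9) {$r$};
\node[st] (ss) at (10.2,-0.9) {$s$};
\draw[->] (qq) -- node[above] {$\sigma$} (m0);
\draw[->] (qq) -- node[below] {$\sigma$} (m1);
\draw[->] (m0) -- node[above] {$0$} (rr);
\draw[->] (m1) -- node[below] {$0$} (ss);
\draw[->] (m0) -- node[above,pos=0.8] {$1$} (ss);
\draw[->] (m1) -- node[below,pos=0.8] {$1$} (rr);
\end{tikzpicture}
\caption{A fair coin toss (left) and the nondeterministic gadget that replaces it (right).}
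\label{fig:gadget}
\end{figure}

\paragraph*{Our Contributions}
Table~\ref{tab:results} compares the following results with those of~\cite{PPS25}.
\begin{itemize}
\item We reprove the undecidability of $\lambda$-resolvability with one gadget and one averaging argument (Lemma~\ref{lem:pad}). We also prove the classical fact about probabilistic automata from which the reduction starts, so the only result assumed is Post's theorem.
\item Combining the same lemma with known theorems, we show that positive resolvability is undecidable, and that two letters suffice for the undecidability of $\lambda$-resolvability.
\item We add a short, independent proof of the complementary result of~\cite{PPS25} that both problems are decidable for finitely-ambiguous automata.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Paul et al.} & \textbf{this paper}\\
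\hline
$\lambda$-resolvability & undecidable ($\lambda=\frac14$) & undecidable for each $\lambda$ (Thms.~\ref{thm:main}, \ref{thm:positive})\\
\hline
positive resolvability & open & undecidable (Thm.~\ref{thm:positive})\\
\hline
both, finite ambiguity & decidable & decidable (Thm.~\ref{thm:fnfa})\\
\hline
\end{tabular}
\caption{Resolvability of NFA, where $\lambda\in(0,1)$. The undecidability results in the last column hold with or without memory.}
\label{tab:results}
\end{table}

\paragraph*{Related Work}
The proof in~\cite{PPS25} also starts from a probabilistic automaton. It turns the states and transitions into input letters and attaches auxiliary automata whose test words force every successful memoryless resolver to be uniform. It then verifies that the added words all meet the threshold. Our reduction does not force the resolver to do anything, so it needs no test words. Resolvers that succeed almost surely are studied by Henzinger, Prakash and Thejaswini~\cite{HPT25}.

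Adding two independent choices modulo $k$ is the idea behind the one-time pad and the game of matching pennies. Chatterjee, Doyen, Gimbert and Henzinger~\cite{CDGH15} use it to eliminate probabilistic transitions from concurrent and partial-observation games. Our gadget is their device, with the input word as a player who cannot see the run. What we add is its application to resolvability. Fijalkow, Gimbert, Horn and Oualhadj~\cite{FGHO14} make the value~1 property of an automaton independent of its non-zero transition probabilities. Their result is close to ours on positive resolvability, but their two-stage simulation does not preserve other thresholds.

The undecidability of threshold problems for probabilistic automata goes back to Nasu and Honda~\cite{NH69}; see Rote~\cite{Rot24} for the history. Our proof of it is a compact form of the route taken by Claus~\cite{Cla81}, through Paterson's encoding of words by integer matrices~\cite{Pat70} and Turakainen's passage to stochastic matrices~\cite{Tur69}. In Section~\ref{sec:fnfa} we follow Daviaud et al.~\cite{DJL21} in writing acceptance probabilities under finite ambiguity as sums of exponentials.

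\section{Preliminaries}

We write $\N$ for the non-negative integers, $\Z_k$ for the integers modulo $k$, and $\varepsilon$ for the empty word.

\subparagraph{Nondeterministic Finite Automata}
An NFA $\A=(\Sigma,Q,q_0,\Delta,F)$ has transitions $\Delta\subseteq Q\times\Sigma\times Q$. Its runs start in $q_0$ and are accepting if they end in $F$. Its language $\Lang(\A)$ consists of the words that have an accepting run. Whenever no transition is listed for a state and a letter, the automaton moves to a rejecting sink. An NFA is \emph{finitely-ambiguous} if the number of accepting runs per word is bounded.

\subparagraph{Probabilistic Finite Automata}
We present a probabilistic finite automaton (PFA) as a tuple $\PP=(\Sigma,Q,q_0,\delta,F)$ with $\delta\colon Q\times\Sigma\times\Z_k\to Q$ for some $k\ge1$. To read $\sigma$ in state $q$, it draws $d\in\Z_k$ uniformly and moves to $\delta(q,\sigma,d)$. Every PFA with rational probabilities can be put in this form: let $k$ be a common denominator, and allot $kp$ values of $d$ to a transition of probability $p$.

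For $w\in\Sigma^n$ and $d\in\Z_k^n$, let $\delta(w,d)$ be the state reached from $q_0$ on $w$ when the draws are $d_1,\dots,d_n$. The acceptance probability of $w$ is
\[
\PP(w)=k^{-n}\cdot\bigl|\{d\in\Z_k^n \mid \delta(w,d)\in F\}\bigr|.
\]

\subparagraph{Stochastic Resolvers}
A \emph{resolver} $\R$ for $\A$ maps each finite run and next letter to a distribution over the transitions that extend the run on that letter. It is \emph{memoryless} if this distribution depends only on the letter and the last state. Let $\R(u)$ be the probability that the run built on the word $u$ is accepting.

For $\lambda\in(0,1]$, the NFA $\A$ is \emph{$\lambda$-resolvable} if some memoryless $\R$ satisfies $\R(u)\ge\lambda$ for all $u\in\Lang(\A)$. Since $\R$ vanishes outside $\Lang(\A)$, this is the condition $\{u\mid\R(u)\ge\lambda\}=\Lang(\A)$ of~\cite{PPS25}. We add the words \emph{with memory} when $\R$ may be any resolver.

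\section{\texorpdfstring{$\lambda$}{Lambda}-Resolvability}
\label{sec:lambda}

This section proves the main theorem.

\begin{thm}\label{thm:main}
For every fixed rational $\lambda\in(0,1)$, it is undecidable whether a given NFA is $\lambda$-resolvable. The same holds for $\lambda$-resolvability with memory.
\end{thm}

Given a PFA $\PP=(\Sigma,Q,q_0,\delta,F)$, let $\A_\PP$ be the NFA over $\Sigma\cup\Z_k$ with states $Q\cup(Q\times\Sigma\times\Z_k)$, initial state $q_0$, accepting states $F$, and transitions
\[
q\xrightarrow{\ \sigma\ }(q,\sigma,c)
\qquad\text{and}\qquad
(q,\sigma,c)\xrightarrow{\ b\ }\delta(q,\sigma,b+c)
\]
for all $q\in Q$, $\sigma\in\Sigma$ and $b,c\in\Z_k$. The sets $\Sigma$ and $\Z_k$ need not be disjoint. The resolver's only task is to choose $c$, and it must do so before it sees $b$.

\begin{lem}\label{lem:pad}
For every PFA $\PP$ and every $\lambda\in(0,1]$, the following are equivalent:
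\begin{enumerate}
\item[(a)] $\A_\PP$ is $\lambda$-resolvable;
\item[(b)] $\A_\PP$ is $\lambda$-resolvable with memory;
\item[(c)] every word $w$ with $\PP(w)>0$ satisfies $\PP(w)\ge\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Every word accepted by $\A_\PP$ has the form $w\otimes b:=\sigma_1b_1\cdots\sigma_nb_n$, with $w=\sigma_1\cdots\sigma_n\in\Sigma^n$ and $b\in\Z_k^n$. Such a word has exactly one run for each sequence of choices $c\in\Z_k^n$, and that run ends in $\delta(w,b+c)$. As $c\mapsto b+c$ permutes $\Z_k^n$, the fraction of these runs that accept is $\PP(w)$. Hence, if $\U$ is the memoryless resolver that always chooses uniformly,
\begin{equation}\label{eq:uniform}
w\otimes b\in\Lang(\A_\PP)\iff\PP(w)>0,
\qquad\text{and}\qquad
\U(w\otimes b)=\PP(w).
\end{equation}
This shows that (c) implies (a). Clearly (a) implies (b).

Now let $\R$ be a resolver witnessing (b), and let $w\in\Sigma^n$ satisfy $\PP(w)>0$. Draw $b\in\Z_k^n$ uniformly, and let $c$ be the choices that $\R$ makes on $w\otimes b$. Since $c_i$ is chosen before $b_i$ is read, $b_i$ is independent of $(b_1,\dots,b_{i-1},c_1,\dots,c_i)$. So $b_i+c_i$ is uniform given this tuple, and in particular given all earlier sums $b_j+c_j$. Thus $b+c$ is uniform on $\Z_k^n$, and
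\[
\PP(w)=\Pr\bigl[\delta(w,b+c)\in F\bigr]=k^{-n}\sum_{b\in\Z_k^n}\R(w\otimes b).
\]
By~\eqref{eq:uniform}, every $w\otimes b$ lies in $\Lang(\A_\PP)$, so every term of the sum is at least $\lambda$. Therefore $\PP(w)\ge\lambda$, which is (c).
\end{proof}

The other ingredient is the classical threshold problem, in the following form. We prove it in Section~\ref{sec:pcp}.

\begin{lem}\label{lem:pfa}
Fix a rational $\lambda\in(0,1)$. Given a PFA $\PP$ that accepts every word with positive probability, it is undecidable whether $\PP(w)\ge\lambda$ for all $w$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\PP$ be as in Lemma~\ref{lem:pfa}. The NFA $\A_\PP$ is computable from $\PP$. By Lemma~\ref{lem:pad}, it is $\lambda$-resolvable, with or without memory, if and only if $\PP(w)\ge\lambda$ for all $w$.
\end{proof}

\subsection{The Threshold Problem for PFA}
\label{sec:pcp}

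We reduce from Post's correspondence problem~\cite{Pos46}: given morphisms $g,h\colon\Sigma^*\to\{0,1\}^*$, it is undecidable whether $g(w)=h(w)$ for some non-empty word $w$.

\begin{proof}[Proof of Lemma~\ref{lem:pfa}]
Let $f_0(x)=2x$ and $f_1(x)=2x+1$. For a binary word $u=u_1\cdots u_m$, put $f_u=f_{u_1}\circ\dots\circ f_{u_m}$, with $f_\varepsilon$ the identity. The integer $f_u(1)$ has binary expansion $1u_m\cdots u_1$, so it determines $u$. Hence the polynomial
\[
p_w(x,y)=\bigl(f_{g(w)}(x)-f_{h(w)}(y)\bigr)^2-1
\]
satisfies $p_w(1,1)<0$ exactly when $g(w)=h(w)$. Moreover $p_{w\sigma}=S_\sigma p_w$, where $S_\sigma$ is the substitution $p\mapsto p(f_{g(\sigma)}(x),f_{h(\sigma)}(y))$. This is a linear map on the integer polynomials of degree at most~$2$.

Define a PFA $\PP_0$ whose states are the initial state $p_\varepsilon$ and the twelve signed monomials $\pm1,\pm x,\pm y,\pm x^2,\pm xy,\pm y^2$. The accepting states are $p_\varepsilon$ and the monomials with sign~$+$. For each state $q$ and letter $\sigma$, the polynomial $2S_\sigma q$ has even coefficients, so it is a sum of an even number of signed monomials. By appending copies of $1+(-1)$, we give all these sums the same length $k\ge2$. Let $\delta(q,\sigma,d)$, for $d\in\Z_k$, list the summands of $2S_\sigma q$.

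The expected successor of $q$ on $\sigma$ is then the polynomial $\frac2kS_\sigma q$. By linearity and induction, the expected state after reading $w$ is $(2/k)^{|w|}p_w$. If $w\ne\varepsilon$, the state reached is a signed monomial, and its value at $(1,1)$ is $1$ if it is accepting and $-1$ otherwise. Thus
\[
2\PP_0(w)-1=(2/k)^{|w|}\,p_w(1,1)\qquad\text{for all }w\ne\varepsilon.
\]
So a non-empty $w$ has $\PP_0(w)<\frac12$ exactly when $g(w)=h(w)$.

It remains to move the threshold to $\lambda$. Let $t=\min\{\lambda,1-\lambda\}$, and obtain $\PP$ from $\PP_0$ by changing the moves out of the initial state, which is never revisited. With probability $t$, move as before. With probabilities $\lambda-\frac t2$ and $1-\lambda-\frac t2$, move to an accepting and a rejecting sink, respectively. Then $\PP(\varepsilon)=1$, and for $w\neq\varepsilon$,
\[
\PP(w)=\lambda+t\bigl(\PP_0(w)-\tfrac12\bigr)\ge\lambda-\tfrac t2>0.
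\]
Hence $\PP(w)\ge\lambda$ for all $w$ if and only if $(g,h)$ has no solution.
\end{proof}

\section{Positive Resolvability and Binary Alphabets}

Because Lemma~\ref{lem:pad} leaves the threshold unchanged, it transfers other results on PFA as well.

\begin{thm}\label{thm:positive}
The following are undecidable, with or without memory:
\begin{enumerate}
\item whether a given NFA is positively resolvable;
\item for each fixed $\lambda\in(0,1)$, whether a given NFA over two letters is $\lambda$-resolvable.
\end{enumerate}
\end{thm}

We use that the following two questions are undecidable.
\begin{enumerate}
\item[(V)] Given a PFA $\PP$, is $\sup_w\PP(w)=1$? This is the value~1 problem of Gimbert and Oualhadj~\cite{GO10}.
\item[(E)] For any fixed $\mu\in(0,1)$: given a PFA $\PP$ over two letters with transition probabilities in $\{0,\frac12,1\}$, is $\PP(w)>\mu$ for some $w$? This is essentially due to Condon and Lipton~\cite{CL89}; see~\cite[Theorem~1]{Rot24}.
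\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Given $\PP$, swap its accepting and rejecting states to get $\PP'$ with $\PP'(w)=1-\PP(w)$. We can decide whether $\PP'(w)=0$ for some $w$, by testing universality of the NFA formed by the transitions of $\PP'$. If there is such a word, then (V) and (E) both have the answer yes. Otherwise, Lemma~\ref{lem:pad} gives, with or without memory,
\[
\A_{\PP'}\text{ is $\lambda$-resolvable}\iff\sup_w\PP(w)\le1-\lambda.
\]
So $\A_{\PP'}$ is positively resolvable exactly when (V) has the answer no, which proves the first claim. For the second, use (E) with $\mu=1-\lambda$. There we can take $k=2$ and $\Sigma=\Z_2$, so that $\A_{\PP'}$ has only two letters.
\end{proof}

\section{Finitely-Ambiguous Finite Automata}
\label{sec:fnfa}

We finish with the decidable side of the picture. Resolvers in this section are memoryless.

\begin{thm}[\cite{PPS25}]\label{thm:fnfa}
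For finitely-ambiguous NFA, positive resolvability and $\lambda$-resolvability for a given rational $\lambda$ are decidable.
\end{thm}

We rely on two standard theorems. The letter-count vectors of a regular language form a computable finite union of \emph{linear sets} $a+\N v^1+\dots+\N v^r$, where $a,v^1,\dots,v^r$ are vectors over $\N$~\cite{Par66}. The first-order theory of the real field is decidable~\cite{Tar51}.

\begin{proof}
View $m$ runs on a common word as one word over $\Delta^m$. The $m$-tuples of pairwise distinct accepting runs form a regular language: run $m$ copies of $\A$ and record which pairs have differed. Its projection $L_m$ to $\Sigma^*$ is the set of words with at least $m$ accepting runs. By finite ambiguity, we can find an $M$ with $L_{M+1}=\emptyset$.

For each $m\le M$, keep only the tuples over words outside $L_{m+1}$. They again form a regular language. Each remaining tuple lists all accepting runs of its word, and every word of $\Lang(\A)$ occurs for some $m$. Map a tuple to $(e_1,\dots,e_m)$, where $e_j\in\N^\Delta$ counts the transitions of the $j$-th run. This vector is a linear function of the letter counts, so the image is a computable finite union of linear sets.

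Write a resolver as $\theta\in[0,1]^\Delta$, and put $\theta^e=\prod_{\tau\in\Delta}\theta_\tau^{e(\tau)}$, with $0^0=1$. The acceptance probability of the word is $\sum_j\theta^{e_j}$, which is non-increasing in every count. Its infimum over a linear set $a+\N v^1+\dots+\N v^r$ is therefore approached along $a+nv$, where $v=v^1+\dots+v^r$, and equals
\[
\lim_{n\to\infty}\sum_{j=1}^m\theta^{a_j}\bigl(\theta^{v_j}\bigr)^n=\sum_{j\,:\,\theta^{v_j}=1}\theta^{a_j}.
\]
The statement that this is at least $\lambda$ is a first-order formula in $\theta$ and $\lambda$. Conjoin these finitely many formulas with the conditions that make $\theta$ a resolver. Quantifying $\theta$ existentially expresses $\lambda$-resolvability, and also quantifying $\lambda\in(0,1]$ expresses positive resolvability.
\end{proof}

\section{Conclusion}

Once the input can shift each of the resolver's choices, the uniform resolver is optimal, and resolvability becomes a question about a single probabilistic automaton. This gives the undecidability of both $\lambda$-resolvability and positive resolvability. The shift needs at least two letters, so the argument leaves open whether $\lambda$-resolvability is decidable for unary NFA.

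\end{document}
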